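\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Eigenvalue crossings for the Neumann magnetic Laplacian in the unit disk: a proof by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helffer and L\'ena proved that consecutive eigenvalue curves of the Neumann magnetic Laplacian in the disk cross exactly once, at a point satisfying a formula of Saint-James, and they identified the angular momentum of the ground state for every field. We derive these results from one integration by parts and the concavity of one function. The argument needs no special functions, no asymptotics and no derivatives of eigenvalues. A separate section gives a short proof of their expansions for the slopes at the crossings.
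\end{abstract}

\section{Introduction}

This note concerns the ground state of the operator
\[
H_\beta=(i\nabla+\beta\mathbf A)^2,\qquad \mathbf A(x_1,x_2)=\tfrac12(-x_2,x_1),
\]
in the unit disk $\mathbb D$, with the Neumann boundary condition. Its lowest eigenvalue $\lambda(\beta)$ is even in the field strength $\beta$, so we take $\beta\ge0$. This eigenvalue governs the onset of superconductivity in a cylinder; see \cite{SJ,BPT} and the book \cite{FH}.

On functions of the form $f(r)e^{in\theta}$, with $n\in\mathbb Z$, the operator acts as
\[
H_{n,\beta}=-\frac{d^2}{dr^2}-\frac1r\frac d{dr}+V_n,\qquad V_n(r)=\Big(\frac nr-\frac{\beta r}2\Big)^2,
\]
in $L^2((0,1),r\,dr)$. If $\lambda(n,\beta)$ is the lowest eigenvalue of this restriction, then
\begin{equation}\label{eq:inf}
\lambda(\beta)=\inf_{n\in\mathbb Z}\lambda(n,\beta).
\end{equation}
We write $\mathbb N=\{0,1,\dots\}$ and, for $\beta>0$, $\eta(n,\beta)=\lambda(n,\beta)/\beta$.

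Our purpose is to simplify the proof of the two principal results of B.~Helffer and C.~L\'ena \cite[Theorems 1.1 and 1.2]{HL}. The first is a formula stated by D.~Saint-James \cite{SJ}.

\begin{theorem}\label{th:sj}
Suppose that $\lambda(n,\beta^*)=\lambda(n+1,\beta^*)$, where $n\in\mathbb N$ and $\beta^*\ge0$. Then $\beta^*>2(n+1)$ and, with $\eta^*=\eta(n,\beta^*)$,
\[
\beta^*=2\eta^*+2n+1+\sqrt{(2\eta^*+1)^2+8n\eta^*}.
\]
\end{theorem}

The second determines the minimizers in \eqref{eq:inf}.

\begin{theorem}\label{th:gs}
For each $n\in\mathbb N$, the curves $\lambda(n,\cdot)$ and $\lambda(n+1,\cdot)$ meet at exactly one point $\beta_n$ of $[0,+\infty)$, and $\beta_n<\beta_{n+1}$. Moreover,
\[
\{k\in\mathbb Z:\lambda(k,\beta)=\lambda(\beta)\}=
\begin{cases}
\{0\}&\text{if }0\le\beta<\beta_0,\\
\{n\}&\text{if }\beta_{n-1}<\beta<\beta_n,\ n\ge1,\\
\{n,n+1\}&\text{if }\beta=\beta_n.
\end{cases}
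\]
\end{theorem}

In \cite{HL}, Theorem \ref{th:sj} is obtained from recursion relations for Kummer functions. The existence of a crossing comes from the behavior of the curves for weak and strong fields, the latter being an exponentially precise result of A.~Kachmar and G.~Miranda \cite{KM}. Uniqueness and ordering follow by interlacing the crossings with the minima of $\eta(n,\cdot)$, using the theory of M.~Dauge and B.~Helffer \cite{DH}. More recently, C.~L\'ena and M.~Sundqvist \cite{LS} settled the three conjectures of \cite{HL}. They take Theorem~\ref{th:gs} as an input, but rederive the Saint-James relation \cite[Lemma 2.4]{LS}. By applying a first-order intertwining operator to the Kummer solutions, they show that, for $0<\eta(n,\beta)<1$, the crossings are the zeros of
\begin{equation}\label{eq:F}
F_n(\beta):=\lambda(n,\beta)-P_n(\beta),\qquad
P_n(\beta):=\Big(\frac\beta2-n\Big)\Big(\frac\beta2-n-1\Big).
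\end{equation}

We use the same operator, and the boundary identity \eqref{eq:bdry} below is theirs. We add two observations:
\begin{itemize}
\item for \emph{every} $\beta>0$, the difference $\lambda(n+1,\beta)-\lambda(n,\beta)$ has the sign of $F_n(\beta)$;
\item $F_n$ is \emph{concave} and tends to $-\infty$.
\end{itemize}
Existence, uniqueness, ordering and the formula then follow together. The only background required is the variational principle and the positivity and smoothness of radial ground states. This is recalled in Section \ref{s:curves}, and both theorems are proved in Section \ref{s:proof}.

Section \ref{s:slopes}, which is not needed for these proofs, treats the main asymptotic result of Helffer and L\'ena \cite[Theorem 5.2]{HL}. Let $\lambda^{DG}(\xi)$ be the lowest Neumann eigenvalue of $-d^2/d\tau^2+(\tau+\xi)^2$ on $(0,+\infty)$. It is classical (see \cite{DH} and \cite[Section 3.2]{FH}) that this function reaches its minimum $\Theta_0$ at a single point $\xi_0\in(-1,0)$, and that
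\begin{equation}\label{eq:DG}
\Theta_0=\xi_0^2,\qquad (\lambda^{DG})''(\xi_0)=6C_1\Theta_0^{1/2}.
\end{equation}
Here $C_1=u_0(0)^2/3$, where $u_0$ is the positive normalized ground state for $\xi=\xi_0$.

\begin{theorem}\label{th:slopes}
As $n\to+\infty$, the slopes $\partial_\beta\lambda(n,\beta_n)$ and $\partial_\beta\lambda(n+1,\beta_n)$ have complete asymptotic expansions in nonnegative powers of $n^{-1/2}$. Their constant terms are, respectively,
\[
\Theta_0+\tfrac32C_1\Theta_0^{1/2}\qquad\text{and}\qquad\Theta_0-\tfrac32C_1\Theta_0^{1/2}.
\]
\end{theorem}

\section{The eigenvalue curves}\label{s:curves}

The number $\lambda(n,\beta)$ is the minimum of
\[
Q_{n,\beta}[f]=\int_0^1\big(f'^2+V_nf^2\big)\,r\,dr
\]
over the set $S_n$ of real functions $f$ of norm one in $L^2((0,1),r\,dr)$ such that $f'$ and $nf/r$ also belong to this space. In particular, $\lambda(n,\beta)>0$ when $\beta>0$. The set $S_n$ does not depend on $\beta$, and $S_n=S_1\subset S_0$ for $n\ne0$.

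A minimizer $f_n$ can be chosen positive in $(0,1]$, and $f_n'(1)=0$. Since $f_n(r)e^{in\theta}$ is an eigenfunction of $H_\beta$, it is smooth in $\overline{\mathbb D}$. Thus $f_n$ is smooth in $[0,1]$ and vanishes at $0$ if $n\neq0$, so that $nf_n/r$ is smooth in $[0,1]$ as well.

For $k<0$ we have $V_k>V_0$, hence $\lambda(k,\beta)>Q_{0,\beta}[f_k]\ge\lambda(0,\beta)$. Negative indices are therefore never minimizers in \eqref{eq:inf}, and from now on $n\in\mathbb N$. In the same way, the identity
\begin{equation}\label{eq:V}
V_{n+1}-V_n=\frac{2n+1}{r^2}-\beta
\end{equation}
gives
\begin{equation}\label{eq:small}
\lambda(n+1,\beta)>Q_{n,\beta}[f_{n+1}]\ge\lambda(n,\beta)\qquad\text{for }0\le\beta\le2n+1.
\end{equation}

\section{Comparison of consecutive curves}\label{s:proof}

\subsection{Sign of the difference}

\begin{proposition}\label{prop:sign}
For $\beta>0$, the difference $\lambda(n+1,\beta)-\lambda(n,\beta)$ is the product of $F_n(\beta)$ and a positive number.
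\end{proposition}

\begin{proof}
We use the factorization method \cite{IH}. Set
\[
W=\frac nr+\frac{\beta r}2,\qquad T_+=-\frac d{dr}+W,\qquad T_-=\frac d{dr}+W+\frac1r.
\]
We have $W^2=V_n+2n\beta$, $W/r+W'=\beta$ and $W/r-W'=2n/r^2$. Expanding the products and using \eqref{eq:V}, we find, as differential expressions,
\[
T_-T_+=H_{n,\beta}+(2n+1)\beta,\qquad T_+T_-=H_{n+1,\beta}+(2n+1)\beta.
\]
Write $f=f_n$, $g=f_{n+1}$ and $h=T_+f$. The function $h$ is smooth in $[0,1]$ and satisfies
\begin{equation}\label{eq:h}
T_-h=\mu f,\qquad \mu:=\lambda(n,\beta)+(2n+1)\beta>0.
\end{equation}

We draw three consequences from \eqref{eq:h}. First, the function $r^{n+1}e^{\beta r^2/4}h$ vanishes at $0$ and has the positive derivative $\mu r^{n+1}e^{\beta r^2/4}f$. Hence $h>0$ in $(0,1]$. Second, $f'(1)=0$ gives $h(1)=(n+\beta/2)f(1)$, so that \eqref{eq:h} at $r=1$ reads
\begin{equation}\label{eq:bdry}
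h'(1)=\Big[\mu-\Big(n+1+\frac\beta2\Big)\Big(n+\frac\beta2\Big)\Big]f(1)=F_n(\beta)f(1).
\end{equation}
Third, applying $T_+$ to \eqref{eq:h} gives $H_{n+1,\beta}h=\lambda(n,\beta)h$. Together with the equation for $g$, this yields
\[
\big(r(h'g-hg')\big)'=\big(\lambda(n+1,\beta)-\lambda(n,\beta)\big)\,r\,hg.
\]
We integrate over $(0,1)$, using $g'(1)=0$ and \eqref{eq:bdry}:
\[
F_n(\beta)\,f(1)g(1)=\big(\lambda(n+1,\beta)-\lambda(n,\beta)\big)\int_0^1hg\,r\,dr.
\]
Both $f(1)g(1)$ and the integral are positive.
\end{proof}

\subsection{Concavity}

\begin{proposition}\label{prop:concave}
The function $F_n$ is concave, and $F_n(\beta)\to-\infty$ as $\beta\to+\infty$.
\end{proposition}

\begin{proof}
Expanding $V_n$ and $P_n$ in powers of $\beta$, we get
\[
F_n(\beta)=\min_{f\in S_n}\Big\{Q_{n,0}[f]-n(n+1)+\frac\beta2-\frac{\beta^2}4\int_0^1(1-r^2)f^2\,r\,dr\Big\}.
\]
For each $f$, the expression in braces is a quadratic polynomial in $\beta$ with negative leading coefficient. The minimum of these polynomials is concave and lies below any one of them.
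\end{proof}

\subsection{Intersections and the Saint-James formula}

\begin{proposition}\label{prop:zero}
The function $F_n$ has exactly one zero $\beta_n$ in $(0,+\infty)$, and $\beta_n>2(n+1)$. Both $F_n(\beta)$, for $\beta>0$, and $\lambda(n+1,\beta)-\lambda(n,\beta)$, for $\beta\ge0$, have the sign of $\beta_n-\beta$.
\end{proposition}

\begin{proof}
In $(0,2n+1]$, $F_n$ is positive by \eqref{eq:small} and Proposition \ref{prop:sign}. In $[2n+1,2n+2]$, it is positive because $P_n(\beta)\le0<\lambda(n,\beta)$. By Proposition \ref{prop:concave}, it is continuous in $(0,+\infty)$ and has a first positive zero $\beta_n>2n+2$. By concavity, it is negative beyond $\beta_n$. The claim about the difference follows from Proposition \ref{prop:sign} if $\beta>0$, and from \eqref{eq:small} if $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sj}]
Proposition \ref{prop:zero} gives $\beta^*=\beta_n>2(n+1)$ and $\eta^*\beta^*=P_n(\beta^*)$. Thus $\beta^*$ is a root of
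\[
X^2-2(2\eta^*+2n+1)X+4n(n+1).
\]
The product of the roots is $4n(n+1)<(\beta^*)^2$, so $\beta^*$ is the larger one. This is the stated formula.
\end{proof}

\subsection{Ordering of the intersections}

\begin{proof}[Proof of Theorem \ref{th:gs}]
Existence and uniqueness of the crossing are part of Proposition \ref{prop:zero}. Since $\lambda(n+1,\beta_n)=\lambda(n,\beta_n)=P_n(\beta_n)$, we have
\[
F_{n+1}(\beta_n)=P_n(\beta_n)-P_{n+1}(\beta_n)=\beta_n-2(n+1)>0,
\]
and therefore $\beta_n<\beta_{n+1}$.

Given $\beta\ge0$, let $n$ be the least index with $\beta\le\beta_n$; it exists because $\beta_k>2(k+1)$ for all $k$. Proposition \ref{prop:zero} gives
\[
\lambda(0,\beta)>\dots>\lambda(n,\beta)\le\lambda(n+1,\beta)<\lambda(n+2,\beta)<\cdots,
\]
with equality in the middle exactly when $\beta=\beta_n$. This identifies the minimizers.
\end{proof}

\section{Slopes at the intersections revisited}\label{s:slopes}

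The proof of Theorem \ref{th:slopes} in \cite{HL} extends the analysis of \cite{FH1}. It uses Agmon estimates, quasimodes of all orders and expansions of the boundary values of the eigenfunctions. Here we apply the implicit function theorem in the variables
\begin{equation}\label{eq:var}
\varepsilon=\beta^{-1/2},\qquad \xi=\beta^{-1/2}\Big(n-\frac\beta2\Big).
\end{equation}
The idea of rescaling Euler's integral for the Kummer function is taken from the work of B.~Helffer and F.~Nicoleau on the Dirichlet-to-Neumann operator \cite[Section 5]{HN}. The integral form of the Neumann condition also appears in \cite[Lemma 2.3]{LS}.

\subsection{Smoothness up to infinite field}

\begin{lemma}\label{lem:E}
There is a $C^\infty$ function $E$ in a neighborhood of $(0,\xi_0)$ such that $E(0,\xi)=\lambda^{DG}(\xi)$, and $\eta(n,\beta)=E(\varepsilon,\xi)$ whenever the point \eqref{eq:var} lies in this neighborhood.
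\end{lemma}

\begin{proof}
For $0<\nu<1$, the functions
\begin{align*}
f(r)&=r^ne^{-\beta r^2/4}\int_0^1e^{\beta r^2t/2}\,t^{\nu-1}(1-t)^{n-\nu}\,dt,\\
u(\tau)&=e^{-(\tau+\xi)^2/2}\int_0^\infty e^{-s^2/4-(\tau+\xi)s}\,s^{\nu-1}\,ds
\end{align*}
are, up to constant factors, the regular solution of $H_{n,\beta}f=(1-2\nu)\beta f$ and the decaying solution of $-u''+(\tau+\xi)^2u=(1-2\nu)u$. These are the usual integrals for the Kummer and parabolic cylinder functions \cite[(13.4.1), (12.5.1)]{DLMF}. Being positive, each is a ground state as soon as it satisfies the Neumann condition.

After the substitution $t=\varepsilon s$, the condition $f'(1)=0$ becomes $\Phi(\varepsilon,\xi,\nu)=0$, where
\[
\Phi(\varepsilon,\xi,\nu)=\int_0^{1/\varepsilon}(s+\xi)\,s^{\nu-1}e^{-\psi(s)}\,ds,\qquad
\psi(s)=\int_0^s\frac{\sigma/2+\xi-\varepsilon\nu}{1-\varepsilon\sigma}\,d\sigma.
\]
With the convention $1/0=+\infty$, the condition $u'(0)=0$ is $\Phi(0,\xi,\nu)=0$.

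Let us check that $\Phi$ is smooth in $[0,\frac1{12})\times(-1,1)\times(0,1)$. For $\varepsilon>0$, this is clear in the variable $t$, with the real exponent $n=\frac12\varepsilon^{-2}+\xi\varepsilon^{-1}>0$. Now fix $k\in\mathbb N$, put $m=2k+1$ and assume $\varepsilon\le1/(m+1)$. Dividing $e^{-\psi}$ by $(1-\varepsilon s)^m$ amounts to replacing $\nu$ by $\nu+m$ in $\psi$. The integrand of $\psi$ is then at least $-4$ for $\sigma\le6$ and at least $1$ for $6\le\sigma<1/\varepsilon$. Hence
\[
e^{-\psi(s)}\le(1-\varepsilon s)^{2k+1}e^{30-s}.
\]
A derivative of $\psi$ of order $j\ge1$ in $(\varepsilon,\xi,\nu)$ is $\mathcal O\big((1+s)^{j+2}(1-\varepsilon s)^{-j-1}\big)$. The derivatives of $e^{-\psi}$ of order at most $k$ are therefore $\mathcal O\big((1+s)^{3k}(1-\varepsilon s)e^{-s}\big)$. It follows that $e^{-\psi}$, extended by zero for $\varepsilon s\ge1$, is $C^k$ in the parameters. By dominated convergence, $\Phi$ is $C^k$ up to $\varepsilon=0$. As $k$ is arbitrary, $\Phi$ is smooth, and we extend it smoothly to small negative $\varepsilon$.

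For $\xi=\xi_0$ and $\nu=\nu_0:=(1-\Theta_0)/2$, the function $u$ is a multiple of $u_0$, so $\Phi(0,\xi_0,\nu_0)=0$. Subtracting $\log|\xi_0|$ times this equality from the derivative in $\nu$, we obtain
\[
\partial_\nu\Phi(0,\xi_0,\nu_0)=\int_0^\infty(s-|\xi_0|)\log\Big(\frac s{|\xi_0|}\Big)\,s^{\nu_0-1}e^{-\psi(s)}\,ds>0.
\]
The equation $\Phi=0$ thus has a smooth local solution $\nu(\varepsilon,\xi)$, and we set $E=1-2\nu(\varepsilon,\xi)$.
\end{proof}

\subsection{Application to the slopes}

\begin{proof}[Proof of Theorem \ref{th:slopes}]
In the variables \eqref{eq:var}, the equation $F_n(\beta)=0$ reads
\[
E(\varepsilon,\xi)-\xi(\xi+\varepsilon)=0.
\]
By \eqref{eq:DG}, it holds at $(0,\xi_0)$, where the $\xi$-derivative of the left-hand side is $-2\xi_0\ne0$. It therefore has a smooth solution $\xi(\varepsilon)$ with $\xi(0)=\xi_0$.

The map $\varepsilon\mapsto\varepsilon\big(\frac12+\varepsilon\xi(\varepsilon)\big)^{-1/2}$ is a local diffeomorphism at $0$. For large $n$, let $\varepsilon_n>0$ be the preimage of $n^{-1/2}$. Then \eqref{eq:var} sends $(n,\varepsilon_n^{-2})$ to $(\varepsilon_n,\xi(\varepsilon_n))$. Hence $F_n(\varepsilon_n^{-2})=0$, and $\beta_n=\varepsilon_n^{-2}$ by Proposition \ref{prop:zero}. The pair $(n+1,\beta_n)$ is sent to $(\varepsilon_n,\xi(\varepsilon_n)+\varepsilon_n)$.

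Differentiating $\lambda=\beta E$ at fixed angular momentum, we get, for $t\in\{0,1\}$,
\begin{equation}\label{eq:chain}
\partial_\beta\lambda(n+t,\beta_n)=\Big[E-\frac\varepsilon2\,\partial_\varepsilon E-\frac{1+\varepsilon\xi}2\,\frac{\partial_\xi E}\varepsilon\Big]\big(\varepsilon_n,\xi(\varepsilon_n)+t\varepsilon_n\big).
\end{equation}
Since $\partial_\xi E(0,\xi_0)=0$, the function
\[
G(\varepsilon,t)=\varepsilon^{-1}\,\partial_\xi E\big(\varepsilon,\xi(\varepsilon)+t\varepsilon\big),\qquad 0\le t\le1,
\]
extends smoothly to $\varepsilon=0$. The right-hand side of \eqref{eq:chain} is thus a smooth function of $\varepsilon_n$, and so of $n^{-1/2}$, near $0$. Taylor's formula gives the complete expansions, with constant terms $\Theta_0-\frac12G(0,t)$.

Finally, $G(0,t)=G(0,0)+\kappa t$ with $\kappa=(\lambda^{DG})''(\xi_0)$, while
\[
\int_0^1G(\varepsilon_n,t)\,dt=\varepsilon_n^{-2}\big(\eta(n+1,\beta_n)-\eta(n,\beta_n)\big)=0.
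\]
Letting $n\to+\infty$, we find $G(0,t)=\kappa(t-\frac12)$. The constant terms are therefore $\Theta_0+\kappa/4$ and $\Theta_0-\kappa/4$, and \eqref{eq:DG} concludes the proof.
\end{proof}

\end{document}
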